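\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sd}{\,\mathrm{d}}

\title{A Short Proof of the Conditional Sampling Formulae\\ for Mixed Moving Maxima Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oesting and Schlather determined the conditional distribution of a mixed moving
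maxima process on the real line given finitely many of its values. Their proof
rests on asymptotic expansions for the intensity of small neighbourhoods of
intersecting curves. We give a short proof that needs no expansions. By Fubini's
theorem, the data almost surely reveal every group of three or more observations
generated by a common Poisson point. Once these groups are known, the remaining
scenarios have densities with respect to the same measure, and Bayes' formula
applies. The proof allows for countably many shape functions. It also covers
tangential intersections, which we show can have positive probability.
\end{abstract}

\section{Introduction} \label{sec-intro}

Predicting a max-stable process from finitely many observations requires its
conditional distribution. \citet{WS} found this distribution for max-linear
models, as a mixture over scenarios that record which underlying variable
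produces which observation. \citet{DE} obtained such a mixture for all sample
continuous max-stable processes. Its weights are abstract Radon--Nikodym
derivatives. They become explicit when the exponent measure has a Lebesgue
density, which leads to the algorithms of \citet{DER}.
\medskip

We study a class of processes for which such a density need not exist. Let $G$
be a countable set of measurable functions $f:\R^d\to[0,\infty)$, with
probabilities $\pi_f>0$ satisfying $\sum_f\pi_f\int f(x)\sd x=1$. Let $\Pi$ be a
Poisson point process on $S=\R^d\times(0,\infty)\times G$ with intensity
$\Lambda(\rd s\times\rd u\times\{f\})=\pi_f\,u^{-2}\sd s\sd u$. The associated
mixed moving maxima process is
$$ Z(t)=\max_{(s,u,f)\in\Pi}uf(t-s),\qquad t\in\R^d. $$
We fix distinct sites $t_1,\ldots,t_n$, put $Z_i=Z(t_i)$, and ask for the law of
$\Pi$ given $\bZ=(Z_1,\ldots,Z_n)$.

\citet{OS}, cited below as OS, answered this question for $d=1$ and finitely
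many sufficiently regular shape functions. Their main result (OS, Thm.~3) states
that the conditional probability of each scenario is the limit of its analogue
for discretized, or \emph{blurred}, observations, and that this limit can be
computed from certain one-dimensional integrals and Jacobians. They prove it by
comparing the rates at which the probabilities of the blurred scenarios vanish.
The difficulty lies with points that generate three or more observations. For
these, only upper and lower bounds on the rate are available, and one has to
show that the undetermined factors cancel.
\medskip

The case of three observations shows how to avoid the rates. Suppose that some
point of $S$ fits all of $Z_1,Z_2,Z_3$. Since two observations determine such a
point up to countably many choices, each observation lies in a countable set
determined by the other two. This has probability zero if one of the
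observations is generated by a Poisson point of its own. So a single point
generates all three, and no probability needs to be computed. For general $n$,
the same argument leaves only single observations and pairs undecided, and for
these we have ordinary densities.

That multiple intersections are almost surely occupied by a point of $\Pi$ was
noted by OS in the proof of their Lemma~4, where they deduce it from the rates.
Our contribution is to prove it directly and to derive the formulae from it. The
use of the Mecke formula and the product structure of the conditional law are
due to \citet{DE}; we include the short argument. The general principle that
lower-dimensional explanations of the data prevail appears in \citet{WS} and,
for probabilistic programs, in \citet{Wu} and \citet{Saad}.
\medskip

Section~\ref{sec-partition} describes the points that generate the observations,
and Section~\ref{sec-limits} proves the limit statement. Both hold in any
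dimension. Section~\ref{sec-line} contains the explicit formulae and does not
use blurring to derive them. Two examples and a discussion follow in
Sections~\ref{sec-examples} and~\ref{sec-discussion}. The one calculation we
need, a change of variables, is carried out in Section~\ref{sec-calculate}.

\section{Random partition of $\Pi$ and the Mecke formula} \label{sec-partition}

For $p=(s,u,f)\in S$ and $i\in[n]=\{1,\ldots,n\}$, let $\psi_i(p)=uf(t_i-s)$.
For $A\subset[n]$ we write $\psi_A=(\psi_i)_{i\in A}$ and
$\bz_A=(z_i)_{i\in A}$. Inequalities between vectors are meant componentwise,
and ``a.e.\ $\bz$'' refers to the law of $\bZ$.

Substituting $x=uf(t_i-s)$ for $u$, we get, for measurable $g\geq0$,
\begin{equation} \label{eq:single}
\int_{\{\psi_i>0\}}g\sd\Lambda
=\int_0^\infty\!\!\int_S g(p)\,\kappa_{\{i\}}(x,\rd p)\sd x,
\end{equation}
where
$$ \kappa_{\{i\}}(x,B)=x^{-2}\sum_{f\in G}\pi_f\int_{\{s:\,f(t_i-s)>0\}}
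f(t_i-s)\,\one_B\Big(s,\frac{x}{f(t_i-s)},f\Big)\sd s. $$
As $\kappa_{\{i\}}(x,S)=x^{-2}$, the positive values of $\psi_i$ on $\Pi$ form a
Poisson process with intensity $x^{-2}\sd x$. Hence, almost surely, the maximum
$Z_i$ is positive, is attained by exactly one point of $\Pi$, and exceeds all
other values of $\psi_i$ on $\Pi$ by at least some random $\delta>0$.

Let $\Theta$ be the partition of $[n]$ in which two indices share a block if
their maxima are attained by the same point. Let $P_A$ be the point belonging to
the block $A\in\Theta$. For $\bz>0$ and $A\subset[n]$, possibly empty, put
$$ I_A(\bz)=\{p\in S:\ \psi_i(p)=z_i\text{ for }i\in A,\
\psi_j(p)<z_j\text{ for }j\notin A\}. $$
Then $P_A\in I_A(\bZ)$. In the notation of OS, $\Pi$ splits into
$\Pi_2=\{P_A:A\in\Theta\}$ and $\Pi_3=\Pi\cap I_\emptyset(\bZ)$. Enumerating the
points of $\Pi$ by random variables shows that all these objects are measurable.

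The \emph{scenario} $E_\bn(\bZ)$ is the event that $|\Pi\cap I_A(\bZ)|=n_A$ for
all $A\neq\emptyset$. Up to a null set, it equals $\{\Theta=\tau\}$ if
$n_A=\one_{A\in\tau}$ for a partition $\tau$, and it is empty otherwise.

Put $V(\bz)=\Lambda(S\setminus I_\emptyset(\bz))\leq\sum_i1/z_i$, and let
$Q_\bz$ be the law of the Poisson process $\Pi\cap I_\emptyset(\bz)$. For a
partition $\tau$ and $\bp=(p_A)_{A\in\tau}\in S^\tau$, define the vector
$\bz(\bp)$ by $\bz(\bp)_A=\psi_A(p_A)$, $A\in\tau$. On $\{\Theta=\tau\}$ we have
$\bZ=\bz((P_A)_{A\in\tau})$.

\begin{lemma}[cf.\ \citealp{DE}] \label{lem-mecke}
For every partition $\tau$ and measurable $H\geq0$,
\begin{align*}
&\E\big[\one_{\Theta=\tau}\,H((P_A)_{A\in\tau},\Pi_3)\big]\\
&\qquad=\int_{\{\bz(\bp)>0\}}e^{-V(\bz(\bp))}
\prod_{A\in\tau}\one_{p_A\in I_A(\bz(\bp))}
\int H(\bp,\xi)\,Q_{\bz(\bp)}(\rd\xi)\ \Lambda^{\otimes\tau}(\rd\bp).
\end{align*}
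\end{lemma}

\begin{proof}
The multivariate Mecke formula \citep[Ch.~4]{LP} states that, for measurable
$h\geq0$,
$$ \E\sum_\bp h(\bp,\Pi\setminus\bp)
=\int\E\,h(\bp,\Pi)\,\Lambda^{\otimes\tau}(\rd\bp), $$
where the sum runs over tuples of distinct points of $\Pi$. For such a tuple, we
have $\Theta=\tau$ and $(P_A)_{A\in\tau}=\bp$ if and only if $\bz=\bz(\bp)$ is
positive, $p_A\in I_A(\bz)$ for all $A\in\tau$, and
$\Pi\setminus\bp\subset I_\emptyset(\bz)$. Let $h$ be $H$ times the indicator of
these conditions. For fixed $\bz$, the event $\Pi\subset I_\emptyset(\bz)$ has
probability $e^{-V(\bz)}$, and conditionally on it $\Pi$ has law $Q_\bz$. This
gives the formula.
\end{proof}

\section{Blurred scenarios and their limits} \label{sec-limits}

Write $[x]_m=2^{-m}\lceil2^mx\rceil$, and let
$C_m(\bz)=\{\bx:[x_i]_m=[z_i]_m\text{ for all }i\}$ be the dyadic cube
containing $\bz$. The blurred version of $I_A(\bz)$ is
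$$ I_A^{(m)}(\bz)=\{p\in S:\ [\psi_i(p)]_m=[z_i]_m\text{ for }i\in A,\
[\psi_j(p)]_m<[z_j]_m\text{ for }j\notin A\}. $$

\begin{theorem} \label{thm-limit}
Let $H$ be a bounded measurable function of $2^n$ point configurations, indexed
by $A\subset[n]$. Then, for a.e.\ $\bz$,
$$ \lim_{m\to\infty}
\E\big[H\big((\Pi\cap I_A^{(m)}(\bz))_A\big)\,\big|\,\bZ\in C_m(\bz)\big]
=\E\big[H\big((\Pi\cap I_A(\bZ))_A\big)\,\big|\,\bZ=\bz\big]. $$
\end{theorem}

\begin{proof}
Once $2^{-m}$ is smaller than the gap $\delta$ of Section~\ref{sec-partition}, we
have $\Pi\cap I_A^{(m)}(\bZ)=\Pi\cap I_A(\bZ)$ for all $A$. Thus
$X_m=H((\Pi\cap I_A^{(m)}(\bZ))_A)$ is almost surely eventually equal to
$X=H((\Pi\cap I_A(\bZ))_A)$. The $\sigma$-algebras
$\FF_m=\sigma([Z_1]_m,\ldots,[Z_n]_m)$ increase to $\FF_\infty=\sigma(\bZ)$.

For uniformly bounded variables with $X_m\to X$ a.s.\ and for
$\FF_m\uparrow\FF_\infty$, one has $\E(X_m\mid\FF_m)\to\E(X\mid\FF_\infty)$ a.s.\
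\citep[Thm.~2]{BD}. On $\{\bZ\in C_m(\bz)\}$ we have
$I_A^{(m)}(\bZ)=I_A^{(m)}(\bz)$, so this is the assertion.
\end{proof}

Let $H$ be an indicator that prescribes the numbers of points in given
measurable sets. Then we obtain Theorems~1 and~2 of OS. In particular, on
$\{\bZ\in C_m(\bz)\}$ their blurred scenario $E_\bn^{(m)}(\bz)$ is the event
that $|\Pi\cap I_A^{(m)}(\bz)|=n_A$ for all $A\neq\emptyset$. Hence, for a.e.\
$\bz$ and all $\bn$,
\begin{equation} \label{eq:limit}
\Prob(E_\bn(\bZ)\mid\bZ=\bz)
=\lim_{m\to\infty}\Prob\big(E_\bn^{(m)}(\bz)\mid\bZ\in C_m(\bz)\big).
\end{equation}

\section{Results for countably many shape functions on the real line}
\label{sec-line}

From now on, let $d=1$ and assume the following for every $f\in G$.
\begin{enumerate}
\item[(A1)] $f$ is continuously differentiable a.e., that is, on an open set
$O_f$ whose complement is a Lebesgue null set.
\item[(A2)] The set $\{x:f(x)=cf(x+h)>0\}$ is countable for all $c>0$ and
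$h\neq0$.
\end{enumerate}
OS assume in addition that $G$ and the sets in (A2) are finite.

We delete from $S$ the $\Lambda$-null set of points $(s,u,f)$ with
$t_i-s\notin O_f$ for some $i$. This leaves $\Pi$ almost surely unchanged. Now
$S$ is a countable disjoint union of open planar sets on which every $\psi_i$ is
$C^1$, and all sets $I_A(\bz)$ are taken within this space. The sets $\psi_A(S)$
and $\{\bz:I_A(\bz)\neq\emptyset\}$ are continuous images of $\sigma$-compact
sets, hence Borel.

Consider a pair $e=\{i,j\}$, $i<j$. For $\by>0$, the equation $\psi_e(p)=\by$
has only countably many solutions: for each $f$, (A2) leaves countably many
values of $s$, and these determine $u$. At $p=(s,u,f)$, the Jacobian determinant
of $\psi_e$ with respect to $(s,u)$ is
$$ J_e(p)=\psi_i(p)f'(t_j-s)-\psi_j(p)f'(t_i-s). $$
We put
$$ c_e(p)=\frac{\pi_f}{u^2\,|J_e(p)|}\quad\text{if }J_e(p)\neq0,\qquad
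N_e=\psi_e\big(\{\psi_e>0,\ J_e=0\}\big). $$
Thus $\bz_e\in N_e$ means that, for some $f$, the curves $u=z_i/f(t_i-s)$ and
$u=z_j/f(t_j-s)$ meet tangentially.

By a \emph{disintegration} for $A\neq\emptyset$ we mean a $\sigma$-finite
measure $\rho_A$ on $(0,\infty)^A$ and a kernel $\kappa_A$, which is a countable
sum of finite kernels, such that for all measurable $g\geq0$
\begin{equation} \label{eq:disint}
\int_{\{\psi_A>0\}}g(\psi_A(p),p)\,\Lambda(\rd p)
=\iint g(\bx,p)\,\kappa_A(\bx,\rd p)\,\rho_A(\rd\bx).
\end{equation}
For $A=\{i\}$, Equation~\eqref{eq:single} provides one in which $\rho_A$ is
Lebesgue measure. For larger sets we use the following form of the change of
variables formula, proved in Section~\ref{sec-calculate}.

\begin{proposition} \label{prop-cv}
Let $e$ be a pair and $e\subset A\subset[n]$.
\begin{enumerate}
\item $N_e$ is a Borel set of Lebesgue measure zero, and
$\Lambda(\psi_e\in N_e,\ J_e\neq0)=0$.
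\item There is a disintegration for $A$ with
\begin{equation} \label{eq:kernel}
\kappa_A(\bx,\cdot)=\sum_{p:\,\psi_A(p)=\bx}c_e(p)\,\delta_p
\qquad\text{whenever }\bx_e\notin N_e.
\end{equation}
If $A=e$, its measure $\rho_A$ equals Lebesgue measure outside $N_e$.
\end{enumerate}
\end{proposition}

We say that a set $A\subset[n]$ is \emph{forced} by $\bz$ if
$$ |A|\geq3\text{ and }I_A(\bz)\neq\emptyset,\qquad\text{or}\qquad
|A|=2\text{ and }\bz_A\in N_A. $$
Let $\beta(\bz)$ be the family of forced sets that are maximal under inclusion.
For a family $b$ of disjoint sets, let $\TT_b$ consist of the partitions
$\tau\supset b$ of $[n]$ whose other blocks are singletons or pairs. The next
lemma is the main step of the proof.

\begin{lemma} \label{lem-forced}
Almost surely, $\beta(\bZ)\subset\Theta$ and all other blocks of $\Theta$ have at
most two elements. That is, $\Theta\in\TT_{\beta(\bZ)}$.
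\end{lemma}

\begin{proof}
We first show that almost surely every forced set lies within one block. Fix a
partition $\tau$. By Lemma~\ref{lem-mecke}, $\Prob(\Theta=\tau,\,\bZ\in C)=0$ for
every Borel set $C\subset(0,\infty)^n$ such that $\{\bp:\bz(\bp)\in C\}$ is
$\Lambda^{\otimes\tau}$-null.

Let $i$ and $j$ lie in different blocks $B$ and $B'$ of $\tau$. By
\eqref{eq:single}, under $\Lambda\otimes\Lambda$ the vector
$(\psi_i(p_B),\psi_j(p_{B'}))$ has a Lebesgue density on $(0,\infty)^2$. Since
$N_{\{i,j\}}$ is null, $\{i,j\}$ is almost surely not forced on
$\{\Theta=\tau\}$.

Now let $|A|\geq3$, with $A$ not contained in a block of $\tau$. Choose three
elements of $A$ that are not all in one block. Some block $B$ contains exactly
one of them, say $k$; call the others $i$ and $j$. If $A$ is forced by
$\bz=\bz(\bp)>0$, then
\begin{equation} \label{eq:triple}
(z_i,z_j,z_k)=(\psi_i(q),\psi_j(q),\psi_k(q))\quad\text{for some }q\in S.
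\end{equation}
Fix all components of $\bp$ except $p_B$. This fixes $z_i$ and $z_j$, which
leaves countably many candidates for $q$. So \eqref{eq:triple} confines
$z_k=\psi_k(p_B)$ to a countable subset of $(0,\infty)$. By \eqref{eq:single},
this confines $p_B$ to a $\Lambda$-null set. By Fubini's theorem, $A$ is almost
surely not forced on $\{\Theta=\tau\}$.

Conversely, every block $A\in\Theta$ with $|A|\geq3$ is forced, because
$P_A\in I_A(\bZ)$. A block containing a forced set is therefore forced itself,
as it either equals that set or has at least three elements. Hence the maximal
forced sets are exactly the forced blocks, and the lemma follows.
\end{proof}

For each $A$ with $|A|\geq2$, fix a pair $e\subset A$ and the disintegration from
Proposition~\ref{prop-cv}. For every $A\neq\emptyset$, let $\nu_A^\bz$ be the
restriction of $\kappa_A(\bz_A,\cdot)$ to $I_A(\bz)$, and let $w_A(\bz)$ be its
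total mass. With
$D_i^f(\bz)=\{s:z_if(t_j-s)<z_jf(t_i-s)\text{ for all }j\neq i\}$, we have
\begin{align}
w_{\{i\}}(\bz)&=z_i^{-2}\sum_{f\in G}\pi_f\int_{D_i^f(\bz)}f(t_i-s)\sd s,
\label{eq:w1}\\
w_{\{i,j\}}(\bz)&=\sum_{(s,u,f)\in I_{\{i,j\}}(\bz)}
\frac{\pi_f}{u^2\,|z_if'(t_j-s)-z_jf'(t_i-s)|}
\qquad\text{if $\{i,j\}$ is not forced.} \label{eq:w2}
\end{align}

\begin{theorem} \label{thm-main}
Assume {\rm(A1)} and {\rm(A2)}. The following holds for a.e.\ $\bz$, with
$b=\beta(\bz)$.
\begin{enumerate}
\item The scenario probabilities, and thus the limits in \eqref{eq:limit}, are
\begin{equation} \label{eq:main}
\Prob(\Theta=\tau\mid\bZ=\bz)
=\frac{\prod_{A\in\tau\setminus b}w_A(\bz)}
{\sum_{\sigma\in\TT_b}\prod_{A\in\sigma\setminus b}w_A(\bz)},
\qquad\tau\in\TT_b,
\end{equation}
and zero for all other scenarios. Every factor is given by \eqref{eq:w1} or
\eqref{eq:w2}, and the denominator is positive and finite.
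\item Let $\tau$ have positive probability in \eqref{eq:main}. Given $\bZ=\bz$
and $\Theta=\tau$, the points $P_A$, $A\in\tau$, and the process $\Pi_3$ are
independent, with laws $\nu_A^\bz/w_A(\bz)$ and $Q_\bz$.
\item In part 2, suppose that $A\in\tau$ contains a pair $e$ with $J_e\neq0$ on
$I_A(\bz)$. For any such pair, $P_A$ takes the value $p\in I_A(\bz)$ with
probability $c_e(p)/\sum_{q\in I_A(\bz)}c_e(q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply \eqref{eq:disint} to each variable $p_A$ in Lemma~\ref{lem-mecke}. By
Tonelli's theorem,
\begin{equation} \label{eq:joint}
\begin{split}
&\Prob\big(\Theta=\tau,\ \bZ\in\rd\bz,\ (P_A)_{A\in\tau}\in\rd\bp,\
\Pi_3\in\rd\xi\big)\\
&\qquad=e^{-V(\bz)}\,Q_\bz(\rd\xi)\prod_{A\in\tau}\nu_A^\bz(\rd p_A)
\prod_{A\in\tau}\rho_A(\rd\bz_A).
\end{split}
\end{equation}
For a family $b$ of disjoint sets, let $M_b=\{\bz:\beta(\bz)=b\}$. By
Lemma~\ref{lem-forced}, these finitely many Borel sets carry the law of $\bZ$,
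and on $\{\bZ\in M_b\}$ only partitions $\tau\in\TT_b$ occur.

Let $\tau\in\TT_b$ and $\bz\in M_b$. A pair $e\in\tau\setminus b$ is disjoint
from all maximal forced sets, so it is not forced, and $\bz_e\notin N_e$. Hence,
on $M_b$, every $\rho_A$ with $A\in\tau\setminus b$ may be replaced by Lebesgue
measure. The last product in \eqref{eq:joint} becomes
$$ \rho^b(\rd\bz)=\prod_{A\in b}\rho_A(\rd\bz_A)\prod_{i\notin\bigcup b}\rd z_i, $$
\emph{which does not depend on $\tau$}. Integrating out $\bp$ and $\xi$, we get
on $M_b$
$$ \Prob(\Theta=\tau,\ \bZ\in\rd\bz)
=\Big(e^{-V(\bz)}\prod_{A\in b}w_A(\bz)\Big)
\prod_{A\in\tau\setminus b}w_A(\bz)\ \rho^b(\rd\bz). $$
Summing over $\tau\in\TT_b$ gives the $\rho^b$-density of $\bZ$ on $M_b$, which
is positive and finite at a.e.\ $\bz\in M_b$. On dividing by it, the factor in
parentheses cancels and we obtain \eqref{eq:main}. Part~2 is read off from the
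product form of \eqref{eq:joint}.

For part~3, recall that conditional laws are a.e.\ unique and that there are
finitely many choices of pairs. So we may assume that $\kappa_A$ was built from
$e$. By the first part of Proposition~\ref{prop-cv}, almost surely no point of
$\Pi$ has both $\psi_e\in N_e$ and $J_e\neq0$. As $P_A\in I_A(\bZ)$, the
hypothesis therefore implies $\bz_e\notin N_e$, apart from a null set of $\bz$.
Now \eqref{eq:kernel} gives the claim.
\end{proof}

\begin{remark} \label{rem-compare}
Equations \eqref{eq:limit} and \eqref{eq:main} prove Theorem~3 of OS. Their
propositions concern transversal intersections. If $J_e\neq0$ on $I_A(\bz)$ for
all pairs $e$ and all $A\supset e$, then Lemma~\ref{lem-forced} and the last
paragraph show that, for a.e.\ such $\bz$, no pair is forced. In this case
\eqref{eq:main} is their rule in closed form. The weights \eqref{eq:w1} and
\eqref{eq:w2} are the leading coefficients of $\Lambda(I_A^{(m)}(\bz))$ in their
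Propositions~5 and~2, and $b$ consists of the sets whose undetermined factors
(their Proposition~3) cancel. Parts~2 and~3 give their laws for the points of
$\Pi_2$, including their Proposition~4 and its independence of the labelling.
\end{remark}

To sample from $Z$ given $\bZ=\bz$, one thus reads $\beta(\bz)$ off the data,
splits the remaining indices into singletons and pairs according to
\eqref{eq:main}, and draws the points $P_A$ and the process $\Pi_3$
independently.

\section{Application to the Smith process and to tangential intersections}
\label{sec-examples}

For the process of \citet{Smith}, the only shape function is the standard normal
density $\varphi$, with distribution function $\Phi$. Let $t_1<\cdots<t_n$. Here
$J_{\{i,j\}}=\psi_i\psi_j(t_i-t_j)/u\neq0$, so no pair is forced. Put
$y_i=\log z_i+t_i^2/2$. Since
$$ \log\psi_i(p)+t_i^2/2=\log(u\varphi(s))+st_i, $$
the points of $I_A(\bz)$ correspond to the lines, of slope $s$, that pass through
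$(t_i,y_i)$ for $i\in A$ and strictly below the other $(t_j,y_j)$. Every index
lies in some block, so for a.e.\ $\bz$ the polygonal line through the
$(t_i,y_i)$ is convex. Denote its slopes by $a_1\leq\cdots\leq a_{n-1}$, and put
$a_0=-\infty$, $a_n=\infty$. Then $\beta(\bz)$ consists of the maximal runs of at
least three collinear points. Among the other indices, only singletons and
neighbouring pairs have positive weight:
$$ w_{\{i\}}(\bz)=\frac{\Phi(a_i-t_i)-\Phi(a_{i-1}-t_i)}{z_i^2},\qquad
w_{\{i,i+1\}}(\bz)=\frac{\varphi(a_i-t_i)}{z_i^2z_{i+1}(t_{i+1}-t_i)}. $$

The second example explains why forced pairs are needed. Remark~2(i) of OS
asserts that tangential intersections have probability zero when the sets in
(A2) are finite. This can fail. Let $K\subset[0,1]$ be a closed nowhere dense set
of positive measure containing $0$ and $1$, and let $k(x)$ be the distance from
$x$ to $K$. Take the single shape function
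$$ f(x)=\gamma e^{-x^2},\qquad
f(x+2)=\gamma\exp\Big(-x^2-\int_0^xk(v)\sd v\Big),\qquad0<x<1, $$
with $f=0$ elsewhere and a normalizing constant $\gamma$.

Since $k$ is $1$-Lipschitz, $\log f$ is strictly concave on $(0,1)$ and on
$(2,3)$. So $f(x)=cf(x+h)$ has at most one solution with $x$ and $x+h$ both in a
given one of these intervals. For arguments in different intervals, note that
$\log f(x)-\log f(x+2+a)$ has derivative $2a+k(x+a)$. If $a\geq0$, this is
nonnegative, and positive on a dense set. If $a<0$, it has finitely many zeros,
because $K$ has finitely many gaps of length at least $4|a|$. Hence all sets in
(A2) are finite.

However, for $n=2$, $t_1=0$ and $t_2=2$, we have $J_{\{1,2\}}=0$ whenever
$-s\in K\cap(0,1)$. By Lemma~\ref{lem-mecke}, with positive probability both
observations are generated by such a point. The Jacobian weight is then
undefined, whereas \eqref{eq:main} still applies.

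\section{Summary and discussion} \label{sec-discussion}

The explicit scenario probabilities follow from the Mecke formula, a change of
variables in the plane, and Lemma~\ref{lem-forced}. This replaces the Taylor
expansions of perturbed intersection points in OS, their Borel--Cantelli estimate
for the distance of the data from the dyadic grid, their two-sided bounds for
multiple intersections, and their conditioning on boxes of unequal side lengths.
We do not recover the rates of $\Lambda(I_A^{(m)}(\bz))$ themselves, as they are
no longer needed. Since no limit is interchanged with a sum over $G$, countably
many shape functions require none of the further conditions discussed in their
Remark~3.

A comparison of dimensions alone would not replace Lemma~\ref{lem-forced}. For the
Smith process with $n=4$, the scenarios $\{\{1,2,3\},\{4\}\}$ and
$\{\{1\},\{2,3,4\}\}$ both put $\bZ$ on a three-dimensional set. The lemma shows
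that their laws are mutually singular, so their weights never have to be
compared.

One quantity is left implicit. If a forced block has several candidate points
and the hypothesis of part~3 of Theorem~\ref{thm-main} fails, then the law of
its point is given only through $\kappa_A$. The formulae of OS do not cover this
case either, and the scenario probabilities are not affected by it.

\section{Calculation of the disintegrations} \label{sec-calculate}

\begin{proof}[Proof of Proposition \ref{prop-cv}]
The set $N_e$ is a continuous image of a $\sigma$-compact set, hence Borel. It is
null by the theorem of \citet{Sard}: the critical values of a $C^1$ map from an
open subset of $\R^2$ to $\R^2$ have Lebesgue measure zero.

By the inverse function theorem, the open set $R=\{\psi_e>0,\ J_e\neq0\}$ is a
disjoint union of countably many Borel sets $U_l$, each contained in an open set
on which $\psi_e$ is a diffeomorphism. Changing variables on each $U_l$ and
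summing, we get, for measurable $g\geq0$,
\begin{equation} \label{eq:cv}
\int_Rg\sd\Lambda
=\int_{(0,\infty)^e}\ \sum_{p\in R:\,\psi_e(p)=\by}c_e(p)\,g(p)\sd\by.
\end{equation}
The choice $g=\one_{\psi_e\in N_e}$ completes the proof of the first part.

For the second part, we define $\rho_A$ and $\kappa_A$ separately on the subsets
$Y_0=\{\bx:\bx_e\in N_e\}$ and $Y_1=\{\bx:\bx_e\notin N_e\}$ of $(0,\infty)^A$.
On $Y_0$, let $\rho_A$ be the image of $\Lambda$ under $\psi_A$, and let
$\kappa_A(\bx,\cdot)$ be a regular conditional distribution of $p$ given
$\psi_A(p)=\bx$. It exists because $S$ is a standard Borel space and, by
\eqref{eq:single}, $\Lambda$ is finite on each set $\{2^r<\psi_i\leq2^{r+1}\}$,
$r\in\mathbb{Z}$.

Every preimage of a point of $Y_1$ lies in $R$. On $Y_1$, define $\kappa_A$ by
\eqref{eq:kernel}. Each $U_l$ contributes at most one atom, which depends
measurably on $\bx$, so $\kappa_A$ is a countable sum of finite kernels. If
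$A=e$, then \eqref{eq:cv} is \eqref{eq:disint} on $Y_1$, with $\rho_A$ equal to
Lebesgue measure.

If $A\neq e$, each $\Gamma_l=\psi_A(U_l)\cap Y_1$ is the graph of a continuous
function of $\bx_e$ over a Borel set. Lift planar Lebesgue measure to each of the
disjoint graphs $\Gamma_l\setminus\bigcup_{r<l}\Gamma_r$, and let $\rho_A$ on
$Y_1$ be the sum of these lifts. This measure is $\sigma$-finite, and with
$\Gamma=\bigcup_l\Gamma_l$ it satisfies
$$ \int_{Y_1}h\sd\rho_A
=\int_{(0,\infty)^e}\ \sum_{\bx\in\Gamma:\,\bx_e=\by}h(\bx)\sd\by $$
for measurable $h\geq0$. Grouping the terms of the sum in \eqref{eq:cv} by the
value $\bx=\psi_A(p)$ now gives \eqref{eq:disint} on $Y_1$.
\end{proof}

\end{document}
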